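\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\BE}{\mathsf{E}}
\newcommand{\BP}{\mathsf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\vt}{\vartheta}
\newcommand{\Fb}{\bar F}
\numberwithin{equation}{section}

\title{The Benefit of the Doubt:\\ Efficient Social Learning with a Rich State Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the two-state model of sequential social learning, rational agents with Gaussian signals make infinitely many mistakes in expectation. We let the state be a real number whose sign determines the correct action. For a broad class of signals, including the Gaussian, and for every atomless prior, the expected number of mistakes is finite in almost every state. If the prior has no gap around zero, selfish agents learn efficiently in every state if and only if a planner who dictates their strategies can make them do so, and they learn at the optimal asymptotic speed.
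\end{abstract}

\section{Introduction}

People who choose in turn and watch each other's choices eventually choose correctly, provided that private signals can be arbitrarily strong (Smith and S{\o}rensen, 2000). But this can take very long. Rosenberg and Vieille (2019) call learning \emph{efficient} if the expected number of wrong choices is finite, and show that it is inefficient for many signal distributions, including the Gaussian.

The usual diagnosis is an externality: a rational agent follows the crowd too readily, because she does not care what her action teaches her successors. Recent work on signals with polynomial tails supports this view. Brandl, Huang and Jain (2026) show that no disclosure policy makes rational agents efficient if they were not already. Arieli, Babichenko, M\"uller, Pourbabaee and Tamuz (2025) show that agents do become efficient if they are mildly \emph{condescending}, that is, if they underestimate the quality of others' signals by the right amount.

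All of these results assume two states. We keep the binary decision and the rational, selfish agents, but let the state be a real number $\theta$ whose sign determines the correct action. Our main result is that learning is efficient in state $\theta$ whenever the prior gives any positive probability to the states strictly between $0$ and $\theta$. With a normal prior and normal signals, for example, learning is efficient in every state $\theta\neq0$.

When the prior has no gap around zero, a planner can improve neither on this conclusion nor on the asymptotic speed. Equilibrium learning is efficient in every state if and only if some strategy profile is. Any profile that learns at a higher speed in one state produces wrong herds in others. In particular, condescension no longer has an asymptotic benefit, while its hazards remain.

The reason is that a long run of identical actions leaves only one serious doubt: that the state is on the other side of zero, but close to it. Agents choose their cutoffs to guard against this possibility. It is the hardest one to rule out, so they remain more attentive to their own signals than a clearer state would warrant. In any clearer state, this attention ends wrong runs quickly and still lets a correct herd form. Doubt thus does the work of mild condescension, and it needs no calibration.

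Our results have two limits, and we prove that neither can be removed. First, they hold state by state. With Gaussian signals, the ex ante loss is infinite, owing to the states nearest to zero. Second, they concern two actions. Adding a third can make the expected number of mistakes infinite again.

The proofs divide the history into runs, as in Hann-Caruthers, Martynov and Tamuz (2018), Rosenberg and Vieille (2019) and Arieli et al.\ (2025). Those papers track a one-dimensional public belief, whereas ours is a measure on the line that records the entire history. The new tool is a comparison principle for log-concave likelihoods. It shows that the cutoffs obey a one-dimensional equation of motion, up to an error that does not accumulate over time.

\paragraph{Related Literature.}
The model goes back to Banerjee (1992) and Bikhchandani, Hirshleifer and Welch (1992). Arieli and Mueller-Frank (2021), Kartik, Lee, Liu and Rappoport (2024) and Chen (2026) study it with many states, and ask whether learning occurs at all. Kartik et al.\ show that it does under single-crossing preferences and ``directionally unbounded'' signals, which is our setting. These papers do not study efficiency or speed. Vives (1993) studies speed with a continuous state, but with continuous actions that are observed with noise.

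The closest paper is Arieli et al.\ (2025), from which we take the idea that agents who act as if signals were weaker can learn efficiently; see also Bernardo and Welch (2001) on overconfidence. Their agents are misspecified, the misspecification must lie in a particular window, and Gaussian signals are excluded. None of these restrictions is needed here. Huang (2024) studies Bayesian agents who are unsure whether signals are informative at all, and asks whether an observer finds out. In her baseline model this doubt leaves behavior unchanged, while in ours it moves the cutoffs.

Smith, S{\o}rensen and Tian (2021) show that a planner wants agents to lean against the crowd. Our bound on what a planner can achieve follows the logic of Lai and Robbins (1985): a rule that must succeed in every state has to keep testing against the nearest alternative.

\section{Model}

\subsection{Social Learning with Many States}

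The state $\theta$ lies in an open interval $\Theta\subseteq\R$ that contains $0$. Agents share a prior $\mu$, which gives positive probability both to the set $\Theta_+$ of positive states and to the set $\Theta_-$ of negative states. Agents $n=1,2,\ldots$ act in turn, choosing $a_n\in\{\ell,h\}$. Action $\ell$ pays $0$ and action $h$ pays $u(\theta)$, where $u$ is $\mu$-integrable and has the same sign as $\theta$. If $u(\theta)=\theta$, the state is the net quality of a product. If $u(\theta)=\operatorname{sign}\theta$, the payoff-relevant state is binary and $|\theta|$ describes how informative signals are.

Agent $n$ observes the history $(a_1,\ldots,a_{n-1})$ and a private signal $s_n\in\R$. Given $\theta$, signals are i.i.d., with distribution function $F_\theta$ and a positive density $f_\theta$ with respect to a fixed atomless measure of full support. We write $\Fb_\theta=1-F_\theta$.

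A strategy maps the history and the signal to a mixed action. In equilibrium, each agent maximizes her posterior expected payoff. We write $\BP_\theta$ and $\BE_\theta$ for probability and expectation in state $\theta$. These are defined even if $\theta$ is outside the support of $\mu$.

\subsection{Efficiency}

In a state $\theta\neq0$, let $W$ be the number of agents who take the wrong action, and let $e_n(\theta)$ be the probability that agent $n$ does so. A \emph{wrong herd} forms if all but finitely many agents take the wrong action.

\begin{definition}
Learning is \emph{efficient in state $\theta$} if $\BE_\theta[W]<\infty$.
\end{definition}

With two states, efficiency in each state is the criterion of Rosenberg and Vieille (2019). They show that it holds if and only if $\int_0^1\dd q/F(q)<\infty$, where $F$ is the distribution of private posteriors. This fails for Gaussian signals, and when $F(q)$ is of order $q^\alpha$ with $\alpha\geq1$.

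With a continuum of states, the ex ante version of the criterion is too demanding. Under a normal prior, even an observer of $n$ Gaussian signals errs with ex ante probability of order $n^{-1/2}$.

\subsection{Signals}

Define the \emph{score} of a signal, and the scores of the events $\{s>t\}$ and $\{s\leq t\}$ (the latter with its sign reversed), by
\begin{align*}
z_\theta(s)&=\partial_\theta\log f_\theta(s),\\
Z^+_\theta(t)&=\partial_\theta\log\Fb_\theta(t)=\BE_\theta[z_\theta(s)\mid s>t],\\
Z^-_\theta(t)&=-\partial_\theta\log F_\theta(t)=-\BE_\theta[z_\theta(s)\mid s\leq t].
\end{align*}
We assume that these are jointly continuous and that differentiation under the integral sign is valid, so that the identities above hold.

\begin{assumption}[Order and Log-Concavity]\label{a:lc}
For each $\theta$, the score $z_\theta$ is an increasing bijection of $\R$. For each $s$, the functions $f_\theta(s)$, $F_\theta(s)$ and $\Fb_\theta(s)$ are log-concave in $\theta$.
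\end{assumption}

The first part says that signals have monotone and unbounded likelihood ratios. It allows us to relabel signals so that $z_0(s)=s$, which we do from now on.

\begin{assumption}[Regularity]\label{a:reg}
For every compact $I\subset\Theta$ there is a $C$ such that for all $\theta\in I$ and $x\geq C$,
\[
\frac1C\leq\frac{z_\theta(\pm x)}{\pm x}\leq C,\qquad Z^+_\theta(x)\leq z_\theta(x)+C,\qquad Z^-_\theta(-x)\leq -z_\theta(-x)+C.
\]
\end{assumption}

That is, an extreme signal is comparably strong evidence in all states, and learning that a signal exceeds a high cutoff is not much stronger evidence than learning that it equals the cutoff. Both assumptions are maintained throughout. We do not assume symmetry.

Our results turn on the following condition, which says that the tails of the score are not doubly exponentially thin:
\begin{equation}\label{eq:T}
\lim_{x\to\infty}\frac1x\log\log\frac1{F_0(-x)}=\lim_{x\to\infty}\frac1x\log\log\frac1{\Fb_0(x)}=0.\tag{T}
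\end{equation}

Two classes of examples satisfy the assumptions (see Appendix~\ref{app:prelim}).
\begin{itemize}
\item \emph{Location families.} The signal is $\theta$ plus noise with density $\ee^{-V}$. Here $V$ is strictly convex and $C^1$, with $|V'|\to\infty$ and $V''=O(|V'|)$ at $\pm\infty$. Condition \eqref{eq:T} holds if and only if $|V'(x)|/\log|x|\to\infty$. It holds for \emph{Gaussian signals}, by which we mean $s_n\sim\mathcal N(\theta,1)$.
\item \emph{Exponential families} $f_\theta(s)=\ee^{\theta s-\Lambda(\theta)}f_0(s)$, where $f_0$ is a positive log-concave density. An example that satisfies \eqref{eq:T} is the \emph{beta family} with parameter $A>0$, in which $s=\log\frac q{1-q}$ and $q\sim\mathrm{Beta}(A+\theta,A-\theta)$. For $A=\alpha+\frac12$, the states $\pm\frac12$ give the two-state example of Arieli et al.\ (2025) with tail exponent $\alpha$.
\end{itemize}

\subsection{Doubt}

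\begin{definition}
A state $\theta\neq0$ is \emph{marginal} if $\mu$ gives probability zero to the open interval between $0$ and $\theta$. The prior is \emph{rich} if no state is marginal.
\end{definition}

In the two-state model both states are marginal. In general, at most two marginal states have positive probability, and if $\mu$ has no atoms then almost no state is marginal. Any prior whose support contains a neighborhood of zero is rich.

\section{Results}

Our first result holds for every prior. Section~\ref{sec:dyn} explains the dynamics behind it.

\begin{theorem}\label{thm:main}
Suppose that \eqref{eq:T} holds. Then equilibrium learning is efficient in every state that is not marginal. In fact, all moments of $W$ are finite in every such state.
\end{theorem}

Consider the two-state model with Gaussian signals, or with beta signals and any $\alpha\geq1$. Learning is inefficient in both states. Now move an arbitrarily small amount of prior probability to one weaker state of each sign. Learning becomes efficient in both of the original states, however weak the new states are and however the probability is divided between them.

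For rich priors the tail condition is also necessary, and it is necessary even for a planner.

\begin{theorem}\label{thm:equiv}
Suppose that the prior is rich. Then the following are equivalent:
(i) equilibrium learning is efficient in every state $\theta\neq0$;
(ii) under some strategy profile, learning is efficient in $\mu$-almost every nonzero state;
(iii) condition \eqref{eq:T} holds.
\end{theorem}

This is in contrast to the two-state model, where dictating strategies achieves efficiency for signals under which the equilibrium does not (Brandl, Huang and Jain, 2026).

We next ask how fast mistakes disappear. We consider positive states; negative states are treated in the same way. For $n\geq2$, define $x_n$ by $F_0(x_n)=1/n$, and let
\[
b_n(\theta)=F_\theta(x_n).
\]
This is the error probability in state $\theta$ of an agent who would choose $\ell$ with probability $1/n$ in state $0$. It decreases in $\theta$. Define the \emph{speed} of a strategy profile in state $\theta>0$ by
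\[
\gamma(\theta)=\sup\{\vt\in\Theta_+ : e_n(\theta)\leq b_n(\vt)\text{ for all large }n\},
\]
with $\sup\emptyset=0$.

\begin{theorem}\label{thm:speed}
Suppose that the prior is rich and that \eqref{eq:T} holds.
\begin{enumerate}
\item[(i)] In equilibrium, $\gamma(\theta)=\theta$ in every state $\theta>0$.
\item[(ii)] If a strategy profile has $\gamma(\theta)>\theta$ in some state $\theta>0$, then there is a $\delta>0$ such that a wrong herd forms with positive probability in every state in $(-\delta,0)$.
\end{enumerate}
\end{theorem}

Thus, among profiles that avoid wrong herds, the equilibrium has the highest speed in all states simultaneously. For Gaussian signals, part (i) reads
\[
\limsup_{n\to\infty}\frac{\log\big(n\,e_n(\theta)\big)}{\sqrt{2\log n}}=-\theta .
\]
For the beta family, $b_n(\theta)$ is of order $n^{-1-\theta/A}$. At $\theta=\frac12$ and $A=\alpha+\frac12$ this is $n^{-(\alpha+1)/(\alpha+1/2)}$. In Arieli et al.\ (2025), correct herds are interrupted at this rate when agents perceive the exponent $\tilde\alpha=\alpha+\frac12$. That is the midpoint of the window $(\alpha,\alpha+1)$ in which their condescending agents are efficient.

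Theorem~\ref{thm:speed} applies to the strategies of condescending agents, and so bounds what they can gain. The next proposition shows what they lose. Let signals come from the beta family with parameter $A$. Each agent interprets her own signal correctly, but believes that the others' signals have parameter $\tilde A$, and these beliefs are common knowledge. Agents are condescending if $\tilde A>A$.

\begin{proposition}\label{prop:cond}
Suppose that the prior is rich, with compact support contained in both $(-A,A)$ and $(-\tilde A,\tilde A)$. Let $\theta\neq0$.
If $|\theta|>|\tilde A-A|$, learning is efficient in state $\theta$.
If $|\theta|<\tilde A-A$, both actions are almost surely taken infinitely often.
If $|\theta|<A-\tilde A$, a wrong herd forms with positive probability.
\end{proposition}

Hence the only perception under which agents learn in every state is the correct one.

The last two propositions describe the limits of Theorem~\ref{thm:main}.

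\begin{proposition}\label{prop:marg}
Suppose that signals are Gaussian. For every prior there is a $C$ such that for all $n\geq2$,
\[
\int|u(\theta)|\,e_n(\theta)\,\mu(\dd\theta)\geq\ee^{-C\sqrt{\log n}},
\]
and $e_n(\theta)\geq\ee^{-C\sqrt{\log n}}$ in every marginal state $\theta$.
\end{proposition}

So with Gaussian signals, learning is efficient in a state if and only if the state is not marginal, and the total ex ante loss is always infinite.

\begin{proposition}\label{prop:three}
Suppose that the prior is standard normal, signals are Gaussian, and agents choose $a\in\{-1,1,3\}$ with payoff $-(a-\theta)^2$. Then in every state $\theta>2$, infinitely many agents in expectation fail to take the optimal action.
\end{proposition}

If action $3$ is removed, Theorem~\ref{thm:main} gives efficiency in every nonzero state. With it, early disagreement between $-1$ and $1$ can persuade society that the state is near zero, and action $3$ is then neglected for a very long time.

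\section{Dynamics}\label{sec:dyn}

\subsection{Belief Updating}

Let $\nu(\dd\vt)=|u(\vt)|\,\mu(\dd\vt)$. For a positive function $\psi$ on $\Theta$, write
\[
\psi[B]=\int_B\psi\,\dd\nu,\qquad\langle\psi\rangle=\psi[\Theta_+]-\psi[\Theta_-].
\]
Let $L_n(\vt)$ be the probability of the history $(a_1,\ldots,a_{n-1})$ in state $\vt$. After signal $s$, agent $n$ prefers $h$ when $\langle L_nf_\cdot(s)\rangle>0$. There is a unique \emph{cutoff} $t_n$ such that this holds exactly for $s>t_n$ (see Appendix~\ref{app:prelim}). Hence
\[
L_{n+1}(\vt)=\begin{cases}L_n(\vt)\,\Fb_\vt(t_n)&\text{if }a_n=h,\\ L_n(\vt)\,F_\vt(t_n)&\text{if }a_n=\ell.\end{cases}
\]
The likelihood of an agent who is just indifferent, $\psi_n(\vt)=L_n(\vt)f_\vt(t_n)$, is therefore log-concave and satisfies $\langle\psi_n\rangle=0$.

\subsection{Comparison and Overturning}

Call $[\zeta,\eta]\subset\Theta$ a \emph{window} if $\zeta<0<\eta$ and both $[\zeta,0)$ and $(0,\eta]$ have positive prior probability. A state $\theta>0$ is not marginal exactly when there is a window with $\eta<\theta$. The next lemma shows that a strong enough tilt inside a window decides the agent's choice, whatever happens outside it.

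\begin{lemma}[Comparison principle]\label{lem:comp}
For every window there is a $D$ with the following property. Let $\psi$ and $\phi$ be positive, differentiable, log-concave and $\nu$-integrable. If $\langle\psi\rangle\geq0$ and $(\log\phi-\log\psi)'\geq D$ on the window, then $\langle\phi\rangle>0$.
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ so that $B_+=[\varepsilon,\eta]$ and $B_-=[\zeta,-\varepsilon]$ have positive measure. Let $K=\nu(\Theta)/\min\{\nu(B_+),\nu(B_-)\}$, and choose $D$ with $\ee^{D\varepsilon}>1+K$. Rescale $\phi$ so that $\phi(0)=\psi(0)$.

Let $E$ be the set of states above $\eta$. A log-concave function is quasi-concave, so $\inf_{B_+}\psi\geq\min\{\sup_{\Theta_-}\psi,\sup_E\psi\}$. Hence at least one of $\psi[\Theta_-]$ and $\psi[E]$ is at most $K\psi[B_+]$. Since $\psi[\Theta_-]\leq\psi[\Theta_+]$, in both cases
\begin{equation}\label{eq:window}
\psi[\Theta_-]\leq\psi\big[(0,\eta]\big]+K\psi[B_+].
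\end{equation}
We have $\phi\geq\psi$ on $(0,\eta]$ and $\phi>(1+K)\psi$ on $B_+$. Therefore $\psi[\Theta_-]<\phi[\Theta_+]$.

Suppose that $\langle\phi\rangle\leq0$. The same argument, with the two sides and the two functions exchanged, gives
\[
\phi[\Theta_+]\leq\phi\big[[\zeta,0)\big]+K\phi[B_-]<\psi[\Theta_-].
\]
This is a contradiction.
\end{proof}

Apply the lemma to $\psi_j$ and $\psi_n$, in both orders. The continuous function $(\log\psi_n-\log\psi_j)'$ is neither at least $D$ throughout the window nor at most $-D$ throughout it. Hence, after any history and for any $j<n$, there is a $\xi\in[\zeta,\eta]$ such that
\begin{equation}\label{eq:motion}
\Big|z_\xi(t_n)-z_\xi(t_j)+\sum_{i=j}^{n-1}\sigma_i(\xi)\Big|\leq D,
\qquad
\sigma_i(\xi)=\begin{cases}Z^+_\xi(t_i)&\text{if }a_i=h,\\-Z^-_\xi(t_i)&\text{if }a_i=\ell.\end{cases}
\end{equation}
This is our equation of motion. It involves the state only through a point in the window, and its error depends neither on $n-j$ nor on the history before $j$.

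A \emph{run} is a maximal block of consecutive identical actions. The next lemma extends the overturning principle of S{\o}rensen (1996), and takes the place of stationarity.

\begin{lemma}[Overturning]\label{lem:over}
The cutoff falls after action $h$ and rises after action $\ell$. There is an $M$ such that $|t_{m+1}|\leq M$ whenever a run starts at time $m$.
\end{lemma}

\subsection{Good and Bad Runs}

Suppose that a run starts at time $m$. Let $\tau_k$ be the cutoff of agent $m+k$ if the run lasts until her turn. The sequence $(\tau_k)_{k\geq1}$ is determined by $(a_1,\ldots,a_m)$.

For intuition, take Gaussian signals and a run of $\ell$. Equation \eqref{eq:motion} keeps $\Fb_\xi(\tau_k)$ roughly at $1/k$, so that $\tau_k\approx\sqrt{2\log k}$. In a state $\theta>\eta\geq\xi$, the run ends with a probability that is larger by a factor of about $\ee^{(\theta-\xi)\tau_k}$. In a run of $h$, the probability is smaller by the same factor. The factor outgrows every power of $\log k$, which is enough both to end bad runs quickly and to let good runs survive. Condition \eqref{eq:T} is what guarantees this growth in general.

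The next two lemmas make this precise. In both, we fix a window and a state $\theta>\eta$, and the constants do not depend on the history.

\begin{lemma}[Good runs]\label{lem:good}
There are $c,C>0$ such that in every run of $h$,
\begin{equation}\label{eq:good}
z_\eta(\tau_k)\leq C-c\sum_{i<k}F_\eta(\tau_i)\quad\text{for all }k,
\end{equation}
and $\sum_kF_\theta(\tau_k)\leq C$.
\end{lemma}

\begin{lemma}[Bad runs]\label{lem:bad}
Suppose that \eqref{eq:T} holds. There is a $k_0$ such that in every run of $\ell$, we have $\sum_{i\leq k}\Fb_\theta(\tau_i)\geq(\log k)^2$ for all $k\geq k_0$.
\end{lemma}

Lemmas~\ref{lem:over}--\ref{lem:bad} are proved in Appendix~\ref{app:cutoffs}.

\subsection{Efficient Learning}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We treat $\theta>0$; negative states follow by reflection. Fix a window with $\eta<\theta$.

In a run of $h$ we have $F_\theta(\tau_k)\leq F_\theta(M)<1$. By Lemma~\ref{lem:good}, there is thus a $\kappa>0$ such that, given the history up to its start, the run lasts forever with probability
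\begin{equation}\label{eq:kappa}
\prod_k\big(1-F_\theta(\tau_k)\big)\geq\kappa .
\end{equation}
So a $j$th run of $\ell$ occurs with probability at most $(1-\kappa)^{j-1}$.

By Lemma~\ref{lem:bad}, given the history up to its start, a run of $\ell$ has length greater than $k\geq k_0$ with probability
\begin{equation}\label{eq:tail}
\prod_{i\leq k}\big(1-\Fb_\theta(\tau_i)\big)\leq\ee^{-(\log k)^2}.
\end{equation}
For every $r\geq1$, the conditional $r$th moment of its length is therefore at most some constant $C_r$. Since $W$ is the total length of the runs of $\ell$, Minkowski's inequality gives
\[
\BE_\theta[W^r]^{1/r}\leq\sum_{j\geq1}\big(C_r(1-\kappa)^{j-1}\big)^{1/r}<\infty.\qedhere
\]
\end{proof}

\section{Conclusion}

Rational agents who face a binary decision learn efficiently in every state except the marginal ones. The two-state model is special in that it has no other states. With a rich prior, selfish agents are efficient whenever a planner could make them so, and a planner cannot raise their asymptotic speed without creating wrong herds.

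This does not mean that the externality is costless. Our criteria are asymptotic and hold state by state. The expected number of mistakes can be very large near zero, and Proposition~\ref{prop:marg} shows that it need not be integrable. We have not determined the exact ex ante loss, or how much a planner can reduce a discounted sum of mistakes. We also leave open which observation structures, other than the full history, preserve efficiency.

\appendix

\section{Preliminaries}\label{app:prelim}

Below, $c$ and $C$ denote positive constants that may change from line to line. They may depend on the primitives, the window and the states under discussion, but not on the history or on time. Our assumptions are preserved by reversing the signs of states, signals and $u$ and exchanging the actions. Every statement therefore has a mirror image.

Since $z_\theta$ is increasing with mean zero, $Z^\pm_\theta$ are positive, $Z^+_\theta\geq z_\theta$ and $Z^-_\theta\geq-z_\theta$. Moreover, $Z^-_\theta(t)$ decreases in $t$. By log-concavity, $z_\theta$ and $Z^+_\theta$ are nonincreasing in $\theta$, and $Z^-_\theta$ is nondecreasing in $\theta$.

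\begin{lemma}\label{lem:tails}
Let $I\subset\Theta$ be a compact interval. There are positive constants $c_I,C_I,\rho$, depending only on $I$, such that for all $\vt<\theta$ in $I$:
\begin{enumerate}
\item[(a)] for $t\leq-C_I$, \ $\ee^{c_I(\theta-\vt)|t|}\leq F_\vt(t)/F_\theta(t)\leq\ee^{C_I(\theta-\vt)|t|}$;
\item[(b)] for $t'<t\leq0$, \ $F_\theta(t)/F_\theta(t')\leq\big(F_\vt(t)/F_\vt(t')\big)^\rho$.
\end{enumerate}
In addition, for every $M$ there are $c,C$ such that
\begin{enumerate}
\item[(c)] for $\theta\in I$ and $t\leq M$, \ $cF_\theta(t)\leq Z^+_\theta(t)\leq C(1+|t|)F_\theta(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\log(F_\vt(t)/F_\theta(t))=\int_\vt^\theta Z^-_\xi(t)\,\dd\xi$. By Assumption~\ref{a:reg}, $Z^-_\xi(t)$ is of order $|t|$ as $t\to-\infty$, uniformly on $I$. This gives (a).

For $s\leq0$, the derivative $\partial_\xi\log(f_\xi(s)/F_\xi(s))=z_\xi(s)+Z^-_\xi(s)$ is bounded, by Assumption~\ref{a:reg} and continuity. Hence $f_\theta/F_\theta\leq\rho f_\vt/F_\vt$ for $s\leq 0$. Integrating from $t'$ to $t$ gives (b).

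Finally, $\Fb_\theta Z^+_\theta=\partial_\theta\Fb_\theta=F_\theta Z^-_\theta$. For $t\leq M$ we have $c\leq\Fb_\theta(t)\leq1$ and $c\leq Z^-_\theta(t)\leq C(1+|t|)$. This gives (c).
\end{proof}

Condition \eqref{eq:T} implies that $|x_n|/\log\log n\to\infty$. Consequently,
\begin{equation}\label{eq:sum}
\sum_n\frac1n\,\ee^{-\varepsilon|x_n|}<\infty\qquad\text{for every }\varepsilon>0.
\end{equation}
By Lemma~\ref{lem:tails}(a), $\sum_nb_n(\theta)$ is then finite for every $\theta>0$.

\paragraph{Cutoffs.}
The ratio $f_\vt(s)/f_0(s)=\exp\int_0^\vt z_\xi(s)\,\dd\xi$ is continuous in $s$. It increases from $0$ to $\infty$ when $\vt>0$, and decreases from $\infty$ to $0$ when $\vt<0$. It is $\nu$-integrable for almost every $s$ by Fubini's theorem, and so for every $s$ by monotonicity. Hence $\langle L_nf_\cdot(s)\rangle/f_0(s)$ increases continuously from $-\infty$ to $\infty$, and has a unique zero $t_n$.

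\paragraph{The examples.}
In a location family, let $g=\ee^{-V}$ and let $\bar G$ be its upper tail. Before relabeling, $z_\theta(s)=V'(s-\theta)$. Assumption~\ref{a:lc} holds because both tails of a log-concave density are log-concave. The first part of Assumption~\ref{a:reg} follows from $V''=O(|V'|)$. For the second, note that $V'\bar G\leq g$, so that for large $x$,
\[
\frac{g(x)}{\bar G(x)}-V'(x)=\frac1{\bar G(x)}\int_x^\infty V''\bar G\leq\frac C{\bar G(x)}\int_x^\infty g=C.
\]
It follows that $\log\log(1/\bar G(x))=\log x+O(\log V'(x))$, which gives the stated form of \eqref{eq:T}. The lower tail is treated in the same way.

In an exponential family, $z_\theta(s)=s-\Lambda'(\theta)$ and $f_\theta$ is log-concave in $s$. For a log-concave density, the mean excess $\BE[s-t\mid s>t]$ is nonincreasing in $t$, and truncation to a half-line does not increase the variance (Heckman and Honor\'e, 1990, Proposition~1). The first fact gives Assumption~\ref{a:reg}. The second gives Assumption~\ref{a:lc}, since $\partial_\theta^2\log F_\theta(t)=\mathrm{Var}_\theta(s\mid s\leq t)-\mathrm{Var}_\theta(s)$, and likewise for $\Fb_\theta$. In the beta family, $f_0(s)$ is proportional to $\cosh(s/2)^{-2A}$, which is log-concave.

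\section{The Evolution of the Cutoffs}\label{app:cutoffs}

\begin{proof}[Proof of Lemma~\ref{lem:over}]
Suppose that $a_n=h$. Since $\Fb_\vt(t_n)$ is strictly increasing in $\vt$,
\[
\langle L_{n+1}f_\cdot(t_n)\rangle=\langle\psi_n\Fb_\cdot(t_n)\rangle>\Fb_0(t_n)\langle\psi_n\rangle=0,
\]
and so $t_{n+1}<t_n$. By \eqref{eq:motion} for the times $n$ and $n+1$, there is a $\xi$ in the window with
\begin{equation}\label{eq:onestep}
\big|z_\xi(t_{n+1})+\big(Z^+_\xi(t_n)-z_\xi(t_n)\big)\big|\leq D.
\end{equation}
The term in parentheses is nonnegative, so $t_{n+1}\leq M_0$ for some constant $M_0$. By reflection, $a_n=\ell$ implies $t_{n+1}>t_n$ and $t_{n+1}\geq-M_0$. Take $M_0\geq|t_1|$.

If a run of $h$ starts at time $n$, then $t_n\geq-M_0$. The term in parentheses in \eqref{eq:onestep} is then bounded, by Assumption~\ref{a:reg} and continuity. Hence $t_{n+1}$ is also bounded below. Runs of $\ell$ follow by reflection.
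\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
We have $|\tau_1|\leq M$ and $\tau_k\leq M$ for all $k$. Let $S_k=\sum_{i<k}F_\eta(\tau_i)$. Apply \eqref{eq:motion} to the times $m+1$ and $m+k$. Using $\xi\leq\eta$ and Lemma~\ref{lem:tails}(c),
\[
z_\eta(\tau_k)\leq z_\xi(\tau_k)\leq z_\xi(\tau_1)+D-\sum_{i<k}Z^+_\eta(\tau_i)\leq C-cS_k,
\]
which is \eqref{eq:good}. For states $\xi'\geq\eta$ we have $Z^-_{\xi'}\geq Z^-_\eta\geq-z_\eta$. Therefore
\[
F_\theta(\tau_k)\leq F_\eta(\tau_k)\,\ee^{(\theta-\eta)z_\eta(\tau_k)}\leq C\,(S_{k+1}-S_k)\,\ee^{-cS_k}.
\]
Since $S_{k+1}-S_k\leq1$, the sum over $k$ is at most $C\ee^c\int_0^\infty\ee^{-cx}\,\dd x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bad}]
The sequence $\tau_k$ is increasing, and $|\tau_1|\leq M$. Let $y_k=1+\max\{\tau_k,0\}$ and $H_k=\sum_{i\leq k}\Fb_\theta(\tau_i)$. We first show that
\begin{equation}\label{eq:climb}
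H_k\geq c\,\ee^{c\tau_k}\qquad\text{whenever }\tau_k\geq C.
\end{equation}
For $j<k$, equation \eqref{eq:motion} and $\xi\leq\eta$ give
\[
z_\xi(\tau_k)\leq z_\xi(\tau_j)+D+\sum_{i=j}^{k-1}Z^-_\eta(\tau_i).
\]
By the mirror image of Lemma~\ref{lem:tails}(c), $Z^-_\eta(\tau_i)\leq Cy_i\Fb_\eta(\tau_i)$. In particular, the term $i=j$ is at most $Cy_j$. By Assumption~\ref{a:reg}, there is thus a $C_1\geq1$ such that
\[
y_k\leq C_1y_j+C_1y_k\sum_{j<i<k}\Fb_\eta(\tau_i).
\]
If $\tau_k$ is large, then $y_1\leq y_k/(2C_1)$. Let $j<k$ be the last index with $y_j\leq y_k/(2C_1)$. Then
\[
\sum_{j<i<k}\Fb_\eta(\tau_i)\geq\frac1{2C_1},
\]
and each $\tau_i$ in this sum is at least $y_k/(2C_1)-1$. By the mirror image of Lemma~\ref{lem:tails}(a), $\Fb_\theta(\tau_i)\geq\ee^{c\tau_i}\Fb_\eta(\tau_i)$ for these $i$. This proves \eqref{eq:climb}.

Define $w_k$ by $\Fb_0(w_k)=k^{-1/2}$. By \eqref{eq:T}, $w_k/\log\log k\to\infty$. If $\tau_k\leq w_k$, then $H_k\geq k\Fb_0(w_k)=\sqrt k$. Otherwise, for large $k$, \eqref{eq:climb} gives $H_k\geq c\,\ee^{cw_k}$. Both bounds exceed $(\log k)^2$ for large $k$.
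\end{proof}

\section{Proofs of Theorems~\ref{thm:equiv} and~\ref{thm:speed}}

\subsection{Arbitrary Strategy Profiles}\label{app:any}

Fix a strategy profile that is efficient in a state $\theta>0$, and fix $\theta'<0$. In state $\theta$, almost surely all but finitely many agents choose $h$. There are countably many finite histories. So there is one, say $(a_1,\ldots,a_{m-1})$, that occurs and is followed by $h$ forever with some probability $\pi>0$.

For $n\geq m$, let $p_n$ and $p'_n$ be the probabilities that agent $n$ chooses $\ell$ at her turn on this path, in states $\theta$ and $\theta'$ respectively. Then
\[
\sum_np_n<\infty\qquad\text{and}\qquad\pi p_n\leq e_n(\theta).
\]
Since densities are positive, every initial segment of the path has positive probability in state $\theta'$, and in particular $p'_n<1$. By the Neyman--Pearson lemma,
\begin{equation}\label{eq:NP}
p'_n=F_{\theta'}(t)\quad\Longrightarrow\quad p_n\geq F_\theta(t).
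\end{equation}
It follows that $p'_n\to0$.

\subsection{Proof of Theorem~\ref{thm:equiv}}

Theorem~\ref{thm:main} shows that (iii) implies (i), and (i) clearly implies (ii). Assume (ii). Fix a compact interval $I\subset\Theta$ with $0$ in its interior, and a $\delta>0$ with $[-\delta,\delta]\subseteq I$. Since the prior is rich, the profile is efficient in some $\theta\in(0,\delta)$ and some $\theta'\in(-\delta,0)$. We use the notation of Section~\ref{app:any}.

In state $\theta'$, every agent on the path from $m$ onward makes a mistake. Efficiency thus requires $\sum_n\prod_{j=m}^n(1-p'_j)<\infty$. The terms of this series are nonincreasing, so they are eventually below $1/n$. Since $p'_j\to0$, we get $\sum_{j=m}^np'_j\geq\frac12\log n$ for large $n$.

Define $v_n$ by $F_{\theta'}(v_n)=n^{-2}$. The ratio $F_\theta(t)/F_{\theta'}(t)$ increases in $t$, because $Z^-_\xi(t)$ decreases in $t$. By \eqref{eq:NP} and Lemma~\ref{lem:tails}(a), for large $n$, every $j$ with $p'_j\geq n^{-2}$ satisfies $p_j\geq p'_j\,\ee^{-2C_I\delta|v_n|}$. The other $j\leq n$ contribute at most $1$ to $\sum p'_j$. Hence
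\[
\Big(\frac12\log n-1\Big)\ee^{-2C_I\delta|v_n|}\leq\sum_jp_j<\infty.
\]
Given a large $x$, choose $n$ with $|v_n|\leq x<|v_{n+1}|$. By Lemma~\ref{lem:tails}(a) again,
\[
\log\frac1{F_0(-x)}\leq C_I\delta x+\log\frac1{F_{\theta'}(-x)}\leq C_I\delta x+2\log(n+1)\leq C\,\ee^{2C_I\delta x}.
\]
So $\limsup_x x^{-1}\log\log(1/F_0(-x))\leq2C_I\delta$. Letting $\delta\to0$ gives the first half of \eqref{eq:T}. The second half is its mirror image. \qed

\subsection{Proof of Theorem~\ref{thm:speed}(ii)}

There is a $\theta''>\theta$ with $e_n(\theta)\leq b_n(\theta'')$ for large $n$. The profile is then efficient in state $\theta$, and Section~\ref{app:any} applies. Fix a compact interval $I\subset\Theta$ that contains $\theta''$ and has $0$ in its interior. Let $\varepsilon=c_I(\theta''-\theta)$. For large $n$, Lemma~\ref{lem:tails}(a) gives
\[
p_n\leq\pi^{-1}\ee^{-\varepsilon|x_n|}F_\theta(x_n).
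\]
Let $\theta'<0$ be in $I$. If $p'_n>0$, write $p'_n=F_{\theta'}(t)$. By \eqref{eq:NP}, $F_\theta(t)\leq p_n$, and so $t<x_n\leq0$ for large $n$. Parts (b) and (a) of Lemma~\ref{lem:tails} now give
\[
p'_n\leq F_{\theta'}(x_n)\Big(\frac{p_n}{F_\theta(x_n)}\Big)^{1/\rho}\leq\frac Cn\,\exp\Big(\big(C_I|\theta'|-\varepsilon/\rho\big)|x_n|\Big).
\]
If $|\theta'|<\varepsilon/(\rho C_I)$, this is summable by \eqref{eq:sum}. The entire path, which is a wrong herd in state $\theta'$, then has positive probability. \qed

\subsection{Proof of Theorem~\ref{thm:speed}(i)}

Part (ii) and Theorem~\ref{thm:main} give $\gamma(\theta)\leq\theta$. For the reverse inequality, fix $\theta'\in(0,\theta)$. We show that $e_n(\theta)\leq Cb_n(\theta')$. This suffices because $b_n(\theta')/b_n(\vt)\to0$ for every $\vt<\theta'$, by Lemma~\ref{lem:tails}(a).

\emph{Step 1: interruptions of a good run.}
Let $I=[0,\theta]$. Since the prior is rich, there is a window with $\eta<\theta$ and $2C_I\rho\eta\leq c_I(\theta-\theta')$. We claim that in every run of $h$,
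\begin{equation}\label{eq:local}
F_\theta(\tau_k)\leq b_k(\theta')
\end{equation}
for all $k$ above a threshold that does not depend on the history.

Since $\tau_k$ is decreasing, \eqref{eq:good} gives $(k-1)F_\eta(\tau_k)\leq C(1+|\tau_k|)$. In particular, $\tau_k\to-\infty$ uniformly over histories. If $\tau_k\leq x_k$, the claim is immediate. Otherwise, for large $k$, we have $x_k<\tau_k\leq-C_I$, and Lemma~\ref{lem:tails}(a) gives
\[
F_0(\tau_k)\leq\ee^{C_I\eta|x_k|}F_\eta(\tau_k)\leq\frac1k\,\ee^{2C_I\eta|x_k|}=\ee^{2C_I\eta|x_k|}F_0(x_k).
\]
By Lemma~\ref{lem:tails}(b), $F_\theta(\tau_k)\leq\ee^{2C_I\rho\eta|x_k|}b_k(\theta)$. By Lemma~\ref{lem:tails}(a) and the choice of $\eta$, this is at most $b_k(\theta')$.

\emph{Step 2: a renewal inequality.}
Fix $n_0\geq2$ with $x_{n_0}\leq0$, and let $\beta_k=b_{k+n_0}(\theta')$ for $k\geq0$. This sequence is decreasing and summable. By Lemma~\ref{lem:tails}(b),
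\[
\beta_j\leq\Big(\frac{k+n_0}{j+n_0}\Big)^\rho\beta_k\qquad\text{for }j\leq k.
\]
Hence $\beta_k\geq c(k+1)^{-\rho}$. Also, for every $J\geq0$, we have $\beta_{k-J}/\beta_k\to1$ and
\begin{equation}\label{eq:conv}
\sum_{j=J}^{k-J}\beta_j\beta_{k-j}\leq2^{\rho+1}\beta_k\sum_{j\geq J}\beta_j .
\end{equation}

Condition on state $\theta$ and on a history in which a run of $h$ starts at time $m$. Let $N$ be the length of this run, and $N'$ the length of the next one. By \eqref{eq:local}, $\BP(N=k)\leq C\beta_k$. By \eqref{eq:tail}, the probability that $N'\geq k$, given the history up to the start of that run, is at most $C\beta_k$. Using \eqref{eq:conv} with $J=0$ and \eqref{eq:kappa}, there is a $C_0$ such that
\[
\BP(N+N'=k)\leq C_0\beta_k,\qquad\BP(N\leq k<N+N')\leq C_0\beta_k,\qquad\BP(N<\infty)\leq1-\kappa.
\]
Let $E_d$ be the supremum, over all such histories, of the conditional probability that $a_{m+d}=\ell$. A new run of $h$ starts at time $m+N+N'$. Therefore
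\[
E_d\leq C_0\beta_d+\sup\sum_{k=1}^d\BP(N+N'=k)\,E_{d-k},
\]
where the supremum is again over histories.

\emph{Step 3: induction.}
Choose $J\geq1$ with $C_02^{\rho+1}\sum_{j\geq J}\beta_j\leq\kappa/4$. Choose $d_0\geq2J$ so that $\beta_{d-J}\leq(1+\kappa/2)\beta_d$ for all $d\geq d_0$. Let $R=\max\{1/\beta_{d_0},\,4C_0(1+2J)/\kappa\}$.

We show by induction that $E_d\leq R\beta_d$. For $d\leq d_0$ this holds because $E_d\leq1$. For $d>d_0$, split the sum into three parts:
\begin{itemize}
\item the terms $k<J$ contribute at most $(1-\kappa)R\beta_{d-J}\leq(1-\kappa/2)R\beta_d$;
\item the terms $J\leq k\leq d-J$ contribute at most $(\kappa/4)R\beta_d$, by \eqref{eq:conv};
\item the terms $k>d-J$ contribute at most $JC_0\beta_{d-J}\leq2JC_0\beta_d$.
\end{itemize}
Adding $C_0\beta_d$ gives a total of at most $R\beta_d$.

Finally, condition on the length $k\geq0$ of the initial block of $\ell$'s. By \eqref{eq:tail} and \eqref{eq:conv},
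\[
e_n(\theta)\leq C\beta_n+C\sum_{k=0}^{n-1}\beta_kE_{n-1-k}\leq C\beta_{n-1}\leq Cb_n(\theta').\qed
\]

\section{Proofs of Propositions~\ref{prop:cond}--\ref{prop:three}}

\begin{proof}[Proof of Proposition~\ref{prop:cond}]
Mark the perceived family with a tilde. As a function of $\vt$, the density $f_\vt(s)$ is proportional to $\ee^{\tilde\Lambda(\vt)-\Lambda(\vt)}\tilde f_\vt(s)$. Each agent uses $f$ once, for her own signal, and uses $\tilde f$ for the history. Her cutoff is therefore that of a well-specified agent in the model with parameter $\tilde A$ and payoff $u\,\ee^{\tilde\Lambda-\Lambda}$. So Lemmas~\ref{lem:over}--\ref{lem:bad} hold with $\tilde F$ in place of $F$, in every state $\vt\in(0,\tilde A)$, and so do their mirror images.

Cutoffs are bounded above in runs of $h$ and bounded below in runs of $\ell$. On these ranges, $F_\theta(t)$ is of order $\ee^{(A+\theta)t}$ and $1-F_\theta(t)$ is of order $\ee^{-(A-\theta)t}$, respectively. The same holds for $\tilde F$ with $\tilde A$. Take $\theta>0$, and let $\vt>0$ be small.

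If $\theta>|\tilde A-A|$, then $F_\theta\leq C\tilde F_\vt$ in runs of $h$, and $1-F_\theta\geq c(1-\tilde F_\vt)$ in runs of $\ell$. The proof of Theorem~\ref{thm:main} applies, with $\ee^{-c(\log k)^2}$ in \eqref{eq:tail}.

If $\theta<\tilde A-A$, then $F_\theta\geq c\tilde F_{-\vt}$ in runs of $h$, and $1-F_\theta\geq c(1-\tilde F_\vt)$ in runs of $\ell$. By Lemma~\ref{lem:bad} and its mirror image, every run ends almost surely.

If $\theta<A-\tilde A$, then $1-F_\theta\leq C(1-\tilde F_{-\vt})$ in runs of $\ell$. By the mirror image of Lemma~\ref{lem:good}, such a run lasts forever with positive probability.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:marg}]
Consider the path on which every agent chooses $\ell$. On it, $t_n$ is increasing, $L_n$ is nonincreasing in the state, and $e_{n-1}(\vt)\geq L_n(\vt)$ for $\vt>0$.

The number $\langle L_{n+1}\rangle$ is the integral of $\langle L_nf_\cdot(s)\rangle$ over the signals $s$ at which the integrand is negative. Hence $\langle L_{n+1}\rangle\leq\langle L_n\rangle$ and $\langle L_2\rangle<0$. So $L_n[\Theta_-]\geq-\langle L_2\rangle>0$ for $n\geq2$. Since $L_n\leq1$, we can choose a window with $L_n\big[[\zeta,0)\big]\geq c$ for all $n\geq2$.

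We next bound the cutoffs. For large $n$, let $j\leq n$ be the last time with $t_j\leq\eta+\sqrt{2\log n}$. For Gaussian signals, $Z^-_\eta(t)=\varphi(t-\eta)/\Phi(t-\eta)$, where $\varphi$ and $\Phi$ are the standard normal density and distribution function. This is at most $1/n$ at each $t_i$ with $j<i\leq n$. By \eqref{eq:motion},
\[
t_n\leq t_j+D+Z^-_\eta(t_1)+1\leq\sqrt{2\log n}+C.
\]
Therefore $|\log(f_\vt(t_n)/f_0(t_n))|\leq C\sqrt{\log n}$ on the window. By \eqref{eq:window}, $\psi_n\big[[\zeta,0)\big]\leq(1+K)\,\psi_n\big[(0,\eta]\big]$. It follows that
\[
L_n\big[(0,\eta]\big]\geq\ee^{-C\sqrt{\log n}},
\]
which gives the first claim.

If $\theta>0$ is marginal, then $\nu$-almost every positive state is at least $\theta$. Thus $L_n(\theta)\geq L_n\big[(0,\eta]\big]/\nu(\Theta)$, which gives the second claim. Negative marginal states follow by reflection.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
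Let $t_n<t'_n$ be the signals at which agent $n$'s posterior mean equals $0$ and $2$. She chooses $-1$ below $t_n$, $1$ between the two cutoffs, and $3$ above $t'_n$. The Gaussian probability of an interval is log-concave in the mean, so $L_n$ is log-concave. The derivative of the posterior mean in the signal is the posterior variance. This is at most $1$, because multiplying a normal density by a log-concave function does not increase its variance (Brascamp and Lieb, 1976). Hence $t'_n-t_n\geq2$.

Lemma~\ref{lem:comp} applies to $t_n$ with the window $[-\frac12,\frac12]$. It also applies to $t'_n$, with the boundary $2$ in place of $0$ and the window $[1,3]$. So \eqref{eq:motion} holds for both cutoffs, with $\sigma_i$ the score of action $a_i$. The function $\lambda_n=(\log L_n)'$ is nonincreasing, and so taking $j=1$ gives
\begin{equation}\label{eq:three}
\lambda_n(\tfrac12)\leq C-t_n,\qquad t'_n\geq-\lambda_n(1)-C.
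\end{equation}
The score of action $1$ lies between $z_\xi(t_i)$ and $Z^+_\xi(t_i)$. On histories that contain only $\pm1$, the argument following \eqref{eq:onestep} therefore shows that $t_{n+1}\leq M$ after action $1$, and that $|t_{n+1}|\leq M$ when a run starts at $n$.

Fix $\theta>2$ and a large $k$. Consider the history that begins with $k$ repetitions of the pair $(-1,1)$. Along it $|t_n|\leq M$, so it has probability at least $c^k$. Each action $-1$ adds $\log\Phi(t_i-\vt)$ to the log-likelihood, and the second derivative of this function is at most $-c$ on $[\frac12,1]$. By \eqref{eq:three}, there is a $c_1>0$ with $\lambda_{2k+1}(1)\leq C-c_1k$.

Extend the history by $N=\lfloor\exp(c_1^2k^2/20)\rfloor$ further actions $1$. We show by induction on $n\in(2k,2k+N]$ that
\[
t'_n\geq c_1k/2\qquad\text{and}\qquad\sum_{2k<i\leq n}F_{3/4}(t_i)\leq C.
\]
Suppose that the first bound holds for all $i\in(2k,n)$. For these $i$ and for $|\xi|\leq\frac12$, since $t_i\leq M$,
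\[
\sigma_i(\xi)=\frac{\varphi(t_i-\xi)-\varphi(t'_i-\xi)}{\Phi(t'_i-\xi)-\Phi(t_i-\xi)}\geq Z^+_\xi(t_i)-\frac1N
\]
when $k$ is large. These errors add up to at most $1$. The proof of Lemma~\ref{lem:good}, with $\eta=\frac12$ and state $\frac34$, then gives the second bound, with $C$ independent of $k$ and $n$. By Lemma~\ref{lem:tails}(a) and (c), $\sigma_i(1)\leq Z^+_1(t_i)\leq CF_{3/4}(t_i)$. Hence $\lambda_n(1)\leq C-c_1k$, and \eqref{eq:three} gives the first bound for large $k$.

In state $\theta$, the extension has conditional probability $\prod_n\big(1-F_\theta(t_n)-\Fb_\theta(t'_n)\big)$. Here the terms $F_\theta(t_n)$ have a bounded sum and are at most $F_\theta(M)<1$, while $\Fb_\theta(t'_n)\leq1/N$ for large $k$. So the product is at least $c$. All $N$ of these actions are mistakes. The expected number of mistakes is thus at least $c^{k+1}N$, which tends to infinity with $k$.
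\end{proof}

\end{document}
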